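\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cbar}{\hat{\mathbb{C}}}
\newcommand{\jul}{\mathcal{J}_f}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\Hdim}{Hdim}
\DeclareMathOperator{\HypDim}{HypDim}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\begin{document}

\title[A short proof of Mayer's bound]
{A short proof of Mayer's bound for the size of Julia sets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive Mayer's lower bound for the hyperbolic dimension of a
meromorphic function from Jensen's formula and Koebe's one-quarter
theorem, without Borel's theorem and without the theory of iterated
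function systems.
\end{abstract}

\maketitle

\section{Introduction}

The iterates $f^n$ of a meromorphic function $f:\C\to\cbar$ divide the
sphere in two. On the Fatou set they are locally defined and form a
normal family; what remains is the Julia set $\jul$. A point
$z\in\jul$ is \emph{conical} if there are $\varepsilon>0$ and a
sequence of times $n\to\infty$ along which $f^n(z)$ stays bounded and
the disks $\D(f^n(z),\varepsilon)$ pull back univalently, with bounded
distortion, to neighborhoods of $z$. The \emph{hyperbolic dimension}
$\HypDim(f)$ is the Hausdorff dimension of the set $\Lambda_c$ of
these points. In particular $\Hdim(\jul)\geq\HypDim(f)$.

The purpose of this note is to give an elementary proof of the
following theorem of V.~Mayer \cite[Theorem 1.1]{m}. Here
$\sing(f^{-1})$ is the set of critical and asymptotic values of $f$.

\begin{theo}\label{main}
Assume that the meromorphic function $f:\C\to\cbar$ has finite order
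$\rho$ and the following two properties.
\begin{itemize}
\item[(i)] Some pole $b\in f(\C)$, of multiplicity $q$, lies outside
$\overline{\sing(f^{-1})}$.
\item[(ii)] For some neighborhood $D$ of $b$, some $K>0$ and some
$\alpha_1>-1-1/q$,
$$|f'(z)|\leq K|z|^{\alpha_1}\quad
\text{whenever $f(z)\in D$ and $|z|$ is large enough.}$$
\end{itemize}
Then
$$\Hdim(\jul)\geq\HypDim(f)\geq\frac{\rho}{\alpha_1+1+1/q}.$$
\end{theo}

This result extends estimates of J.~Kotus \cite{k} and of J.~Kotus and
M.~Urba\'nski \cite{ku}. Mayer proves it by building an infinite
conformal iterated function system from inverse branches of $f^2$ and
appealing to two substantial theorems. One is the lower bound of
Mauldin and Urba\'nski \cite[Theorem 3.15]{mdu} for the dimension of
the limit set of such a system. The other is Borel's sharpening of
Picard's theorem. Distortion arguments are needed in addition, to
locate the branches and to deal with Borel's exceptional values. The
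only other proof we know is J.~Atnip's \cite{a}, which also covers
non-autonomous perturbations. It passes to finite subsystems, but it
keeps Mayer's construction and Borel's theorem, and it ends with
Bowen's formula.

From these papers we keep the idea of returning to a neighborhood of
the pole in two steps, and the chain rule estimate that goes with it.
We dispense with both of the theorems just mentioned, and with the
iterated function system and its Poincar\'e series. Apart from the
existence of inverse branches away from singular values, the tools are
Jensen's formula and the one-quarter theorem, each used once.

\subsection{One radius at a time}

Take a small disk $B$ about $b$ and let $N$ be the number of
components of $f^{-1}(B)$ that meet $\{|z|\leq R\}$. Jensen's formula
gives $N\geq R^{\rho-o(1)}$ along a sequence $R\to\infty$. After a
fixed finite number of components is set aside, the others yield a
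horseshoe for $f^2$ inside $B$, on which $|(f^2)'|$ is at most a
constant multiple $L$ of $R^{\alpha_1+1+1/q}$. Reading itineraries as
expansions in base $N$ shows that this horseshoe has dimension at
least $\log N/\log L$, and the theorem follows.

Each ingredient is known; only their combination is offered as new.
The averaging in Lemma~\ref{count} is that of H.~Cartan's identity
\cite[Chapter 1]{hay}. Lemma~\ref{horse} is a special case of the
inequality between entropy, dimension and Lipschitz constant of Dai,
Zhou and Geng \cite{dzg}, see also Misiurewicz \cite{mis}. Both lemmas
are proved below. Bergweiler and Kotus \cite[Section 3]{bk} apply the
one-quarter theorem, as we do, to branches that omit the origin. They
also recall a theorem of Teichm\"uller which, like our count, recovers
the order from the preimages of a single value.

\section{Meromorphic functions}

We recall the few facts that will be needed; general references are
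\cite{hay,nev}. Let $f$ be nonconstant and meromorphic in $\C$. If a
disk $\Delta\subset\C$ does not meet $\sing(f^{-1})$, then $f$ maps
each component of $f^{-1}(\Delta)$ conformally onto $\Delta$. Koebe's
one-quarter theorem says that the image of a univalent map
$\ph:\D(a,r)\to\C$ contains $\D(\ph(a),r|\ph'(a)|/4)$.

Let $n(R,a)$ be the number of solutions of $f(z)=a$ in
$\{|z|\leq R\}$, counted with multiplicity. Up to an additive
constant, the characteristic of $f$ is
$$T(R)=\int_0^{2\pi}\log^+|f(Re^{i\theta})|\,\frac{d\theta}{2\pi}
+\int_1^R n(t,\infty)\,\frac{dt}{t},$$
and the order is $\rho=\limsup_{R\to\infty}\log T(R)/\log R$.

\begin{lemm}\label{count}
For every circle $\Gamma=\{|a-b|=r\}$ we have, as $R\to\infty$,
$$T(R)\leq\sup_{a\in\Gamma}n(R,a)\,\log R+O(1).$$
\end{lemm}

\begin{proof}
Jensen's formula for $f-a$, at the radii $1$ and $R$, gives
$$\int_0^{2\pi}\log\left|\frac{f(Re^{i\theta})-a}{f(e^{i\theta})-a}\right|
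\frac{d\theta}{2\pi}+\int_1^R n(t,\infty)\,\frac{dt}{t}
=\int_1^R n(t,a)\,\frac{dt}{t}.$$
The right side is at most $n(R,a)\log R$. The mean of $\log|w-a|$ over
$a\in\Gamma$ is $\log\max\{|w-b|,r\}=\log^+|w|+O(1)$, uniformly in
$w\in\C$. So the mean of the left side over $\Gamma$ is $T(R)+O(1)$.
\end{proof}

Finally, it is standard that expanding compact sets consist of conical
points (see \cite[Section 2]{r}). Precisely, if $F=f^2$ is holomorphic
near a compact set $X\subset\C$, then
\begin{equation}\label{conical}
F(X)\subset X\ \text{ and }\ |F'|>2\text{ on }X
\quad\Longrightarrow\quad X\subset\Lambda_c .
\end{equation}
Indeed, orbits in $X$ are bounded while $|(F^k)'|\geq 2^k$ on $X$, so
$X\subset\jul$. By compactness there is $\varepsilon>0$ such that, for
all $x\in X$, the inverse branch of $F$ sending $F(x)$ to $x$ exists
on $\D(F(x),\varepsilon)$ and at least halves distances. These
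branches can therefore be composed along any orbit in $X$. For small
$\varepsilon$ the compositions have bounded distortion, because
$\log|F'|$ is Lipschitz near $X$ and the pullbacks shrink
geometrically.

\section{Horseshoes and the proof of Theorem \ref{main}}

Let $A$ be the union of $N\geq2$ pairwise disjoint nonempty compact
sets $A_0,\dots,A_{N-1}\subset\C$, and let $F$ be holomorphic near
$A$. We say that these sets form a \emph{horseshoe} for $F$ if
$F(A_j)\supset A$ for every $j$. The set
$$X=\{x\in A\;;\;F^k(x)\in A\text{ for all }k\geq1\}$$
is compact, and $F(X)\subset X$.

\begin{lemm}\label{horse}
If the $A_j$ form a horseshoe and $|F'|<L$ on $A$, where $L>1$, then
$\Hdim(X)\geq s:=\log N/\log L$.
\end{lemm}

\begin{proof}
Define the itinerary $(j_k)_{k\geq0}$ of $x\in X$ by
$F^k(x)\in A_{j_k}$, and put $h(x)=\sum_{k\geq0}j_kN^{-k-1}$. Since
$F(A_j)\supset A$, every finite itinerary is followed by some point of
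$A$, and by compactness so is every infinite one. Hence $h(X)=[0,1]$.

Choose $\delta>0$ such that any $x,y\in A$ with $|x-y|\leq\delta$ lie
in the same $A_j$ and satisfy $|F(x)-F(y)|\leq L|x-y|$. If the
itineraries of $x,y\in X$ first differ at the index $k$, this forces
$L^k|x-y|>\delta$, whereas $|h(x)-h(y)|\leq N^{-k}=L^{-ks}$. Thus
$$|h(x)-h(y)|\leq\delta^{-s}|x-y|^s\quad\text{for all }x,y\in X.$$
For every countable cover of $X$ by subsets $E_i$ we get
$\sum(\diam E_i)^s\geq\delta^s\sum\diam h(E_i)\geq\delta^s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $\rho>0$. Put $F=f^2$ and $\beta=\alpha_1+1+1/q>0$. Fix
$r>0$ so small that $\D(b,2r)\subset D\setminus\sing(f^{-1})$ and
that, with $B=\overline{\D(b,r)}$ and some $c>1$,
\begin{equation}\label{pole}
c^{-1}|f(w)|^{1+1/q}<|f'(w)|<c\,|f(w)|^{1+1/q}
\quad\text{for }w\in B\setminus\{b\}.
\end{equation}
This is possible because $b$ is a pole of multiplicity $q$. Let
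$\ph_j$ be the inverse branches of $f$ on $\D(b,2r)$. Their ranges are
disjoint; discard the one, if any, whose range contains $0$. Put
$$U_j=\ph_j(B),\qquad A_j=B\cap f^{-1}(U_j).$$
The $A_j$ are compact and pairwise disjoint, and $F$ is holomorphic
near them.

For $a\in B$ the map $\ph_j$ is univalent on $\D(a,r)$ and omits $0$,
so the one-quarter theorem gives $|\ph_j'(a)/\ph_j(a)|\leq4/r$.
Rewriting this in terms of $f$, and also integrating it along segments
in $B$, we obtain
\begin{equation}\label{koebe}
|f'(z)|\geq\frac{r}{4|z|}\quad\text{and}\quad|z|\leq e^8|\zeta|
\qquad\text{for all }z,\zeta\in U_j.
\end{equation}
The points $\ph_j(b)\in U_j$ are distinct zeros of $f-b$. By the
second inequality, therefore, every bounded set meets only finitely
many $U_j$.

If $w\in A_j$ and $z=f(w)$ is large, then \eqref{pole}, \eqref{koebe}
and (ii) show that $|F'(w)|=|f'(w)||f'(z)|$ lies strictly between
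$\frac{r}{4c}|z|^{1/q}$ and $cK|z|^\beta$. Moreover $f(B)$ is a
neighborhood of $\infty$. After discarding finitely many more
branches, we thus have $U_j\subset f(B)$, and
\begin{equation}\label{pieces}
F(A_j)=B,\qquad 2<|F'|<cK|f|^\beta\ \text{ on }A_j,
\end{equation}
for all remaining $j$.

Let $N(R)$ be the number of remaining $U_j$ that meet $\{|z|\leq R\}$,
and let $p$ be the number of discarded branches. The preimages of a
point $a\in B$ are simple and each branch supplies exactly one of
them, so $n(R,a)\leq N(R)+p$. Since $\rho>0$, Lemma~\ref{count} with
$\Gamma=\partial B$ shows that $N(R)\to\infty$ and
$$\limsup_{R\to\infty}\frac{\log N(R)}{\log R}\geq\rho.$$
By \eqref{pieces} and \eqref{koebe}, for large $R$ the corresponding
$N(R)$ sets $A_j$ form a horseshoe on which
$2<|F'|<cK(e^8R)^\beta$. Now Lemma~\ref{horse} and \eqref{conical}
give
$$\HypDim(f)\geq\limsup_{R\to\infty}
\frac{\log N(R)}{\log\big(cK(e^8R)^\beta\big)}\geq\frac{\rho}{\beta},$$
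as required.
\end{proof}

\begin{rema}\label{strict}
The strict inequality of \cite[Remark 3.2]{m} can be obtained in the
same way: \emph{if $\rho>0$ and $\sum|z|^{-\rho}=\infty$, where the
sum is over the nonzero solutions of $f(z)=b$, then
$\HypDim(f)>\rho/\beta$.}

To see this, suppose in Lemma~\ref{horse} that $|F'|<L_j$ on $A_j$,
with $L_j>1$, and define $s$ by $\sum L_j^{-s}=1$. Subdivide $[0,1]$
repeatedly in the proportions $L_j^{-s}$, instead of into equal parts,
and let $h(x)$ be the point with address $(j_k)$. The same proof, with
$L_{j_0}\cdots L_{j_{k-1}}$ in place of $L^k$, gives $\Hdim(X)\geq s$.
By \eqref{koebe} and \eqref{pieces} we can take
$L_j=cK(e^8|\ph_j(b)|)^\beta$. Then $\sum L_j^{-\rho/\beta}=\infty$.
Some finite part of this sum exceeds $1$, and for the corresponding
horseshoe $s>\rho/\beta$.
\end{rema}

\section{Applications of Theorem \ref{main}}

Every consequence of Theorem~\ref{main} inherits the proof above. We
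record two known ones and refer to \cite{m} for others.

\subsection{Elliptic functions}

A nonconstant elliptic function $f$ has order $2$, is surjective and
has finitely many singular values. Its poles of maximal multiplicity
are infinite in number, so one of them, $b$, satisfies (i). The
preimage of a closed disk about $b$ is compact modulo the periods and
contains no pole, so (ii) holds with $\alpha_1=0$. The series in
Remark~\ref{strict} diverges because $f^{-1}(b)$ contains a translate
of the period lattice. We recover the theorem of Kotus and Urba\'nski
\cite{ku}.

\begin{coro}
If $q$ is the largest multiplicity of a pole of the nonconstant
elliptic function $f$, then
$$\Hdim(\jul)\geq\HypDim(f)>\frac{2q}{q+1}.$$
\end{coro}

\subsection{Powers of the tangent}

Let $f(z)=\lambda\tan^mz$, with $\lambda\neq0$ and $m$ a positive
integer. This function has order $1$ and infinitely many poles, all of
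multiplicity $m$, and its finite singular values lie in
$\{0,\lambda i^m,\lambda(-i)^m\}$. As $f'$ is a polynomial in
$\tan z$, it is bounded wherever $f$ is. So (i) and (ii) hold with
$q=m$ and $\alpha_1=0$, and periodicity again makes the series in
Remark~\ref{strict} diverge. Hence $\HypDim(f)>m/(m+1)$; compare
\cite{k} and \cite[Section 4.1]{m}.

\begin{thebibliography}{MdU}

\bibitem[A]{a} J. Atnip, \emph{Dimensions of non-autonomous
meromorphic functions of finite order}, arXiv:1708.05461.

\bibitem[BK]{bk} W. Bergweiler and J. Kotus, \emph{On the Hausdorff
dimension of the escaping set of certain meromorphic functions},
Trans. Amer. Math. Soc. 364 (2012), 5369--5394.

\bibitem[DZG]{dzg} X. Dai, Z. Zhou and X. Geng, \emph{Some relations
between Hausdorff-dimensions and entropies}, Sci. China Ser. A 41
(1998), 1068--1075.

\bibitem[H]{hay} W.K. Hayman, \emph{Meromorphic functions}, Clarendon
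Press, Oxford (1964).

\bibitem[K]{k} J. Kotus, \emph{On the Hausdorff dimension of Julia
sets of meromorphic functions II}, Bull. Soc. Math. France 123 (1995),
33--46.

\bibitem[KU]{ku} J. Kotus and M. Urba\'nski, \emph{Hausdorff dimension
and Hausdorff measures of Julia sets of elliptic functions}, Bull.
London Math. Soc. 35 (2003), 269--275.

\bibitem[MdU]{mdu} R.D. Mauldin and M. Urba\'nski, \emph{Dimensions
and measures in infinite iterated function systems}, Proc. London
Math. Soc. (3) 73 (1996), 105--154.

\bibitem[My]{m} V. Mayer, \emph{The size of the Julia set of
meromorphic functions}, Math. Nachr. 282 (2009), 1189--1194;
arXiv:math/0701256.

\bibitem[Mi]{mis} M. Misiurewicz, \emph{On Bowen's definition of
topological entropy}, Discrete Contin. Dyn. Syst. 10 (2004), 827--833.

\bibitem[N]{nev} R. Nevanlinna, \emph{Analytic functions}, Springer,
Berlin (1970).

\bibitem[R]{r} L. Rempe, \emph{Hyperbolic dimension and radial Julia
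sets of transcendental functions}, Proc. Amer. Math. Soc. 137 (2009),
1411--1420.

\end{thebibliography}

\end{document}
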